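\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{\Large Symplectomorphisms of $SU(2)$ character varieties need not come from mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The traceless $SU(2)$ character variety of a genus $g$ surface with an odd number $k$ of punctures is a monotone symplectic manifold. In all but the smallest cases, a finite extension of the mapping class group of the surface is known to inject into its symplectic mapping class group, and for the five-punctured sphere the two groups coincide. It is shown that they do not coincide in general: for every odd $k$ and all large $g$, surjectivity fails for $(g,k)$ or for $(g-1,k+2)$. The surjectivity question of Dostoglou and Salamon thus has a negative answer for infinitely many traceless character varieties. For the odd character variety of a closed surface of genus at least $7$, it is shown that either surjectivity fails or there is a Hamiltonian loop of infinite order. The proofs use exotic spheres, reparametrized Dehn twists and $K$-theory, together with the injectivity theorems of Daemi and Scaduto.
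\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$ and let $k$ be an odd positive integer. Put
\[
R_{g,k}=\Big\{(A_i,B_i,C_j)\in SU(2)^{2g+k}\;:\;\tr\, C_j=0,\;\; \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^kC_j=1\Big\}.
\]
The group $SO(3)$ acts freely on $R_{g,k}$ by conjugation, and the quotient $M_{g,k}$ is the \emph{traceless character variety}. Omitting the $C_j$ and replacing the right side of the relation by $-1$ gives instead the \emph{odd character variety} $M_g$. Both are closed monotone symplectic manifolds. Diffeomorphisms of the surface and sign changes of holonomies induce homomorphisms
\[
\widehat\rho:\widehat\Gamma_g\to\pi_0\Symp(M_g),\qquad \rho_{g,k}:\Gamma_{g,k}\to\pi_0\Symp(M_{g,k}).
\]
Here $\widehat\Gamma_g$ is an extension of the mapping class group of $\Sigma_g$ by $H^1(\Sigma_g;\Z/2)$, and $\Gamma_{g,k}$ is the analogous extension for the surface with $k$ punctures.

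Dostoglou and Salamon asked whether $\widehat\rho$ is injective and whether it is surjective \cite[Remark 5.6]{DoS}. The first question is now settled. Smith treated $g=2$ \cite{Smith}. Daemi and Scaduto proved that $\widehat\rho$ is injective for all $g\geq2$ \cite{DS1}, and later that $\rho_{g,k}$ is injective whenever $3g+k>4$ \cite{DS2}. The second question is restated as an open problem in \cite[\S 4]{DS1}. The evidence for a positive answer is that $\rho_{0,5}$ is an isomorphism, by work of Seidel and Evans \cite{Seidel,Evans}; see \cite{DS2}. Our main result shows that this does not persist.

\begin{theorem}\label{thm:main}
Let $k$ be odd. Assume either that $g\geq54$, or that $g\geq6$ and $k\equiv5\pmod 6$. Then at least one of $\rho_{g,k}$ and $\rho_{g-1,k+2}$ is not surjective.
\end{theorem}

\noindent In particular, infinitely many traceless character varieties have symplectomorphisms which are not symplectically isotopic to any map induced by the surface. The proof produces either an element of odd prime order in $\pi_0\Symp(M_{g-1,k+2})$ which is homotopic to the identity, or a symplectomorphism of $M_{g,k}$ which is not even smoothly isotopic to an element of $\Gamma_{g,k}$. It does not determine which of these occurs.

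We do not settle the surjectivity of $\widehat\rho$ itself. What we prove is that $\widehat\Gamma_g$ cannot account for both of the first two homotopy groups of $\Symp(M_g)$.

\begin{theorem}\label{thm:odd}
For $g\geq7$, at least one of the following holds.
\begin{itemize}
\item[(a)] There is an element of order $7$ in $\pi_0\Symp(M_g)$ which is not in the image of $\widehat\rho$.
\item[(b)] There is an element of infinite order in $\pi_1\Symp(M_g)$.
\end{itemize}
\end{theorem}

Several known constructions enter the proofs. Milnor \cite{Milnor} found vector bundles over Moore spaces which are stably non-trivial but topologically trivial. Smoothing theory converts these into families of diffeomorphisms of a disc with non-trivial derivative; see \cite{BL} and the study of the derivative map by Crowley, Schick and Steimle \cite{CSS}. Following Dimitroglou Rizell and Evans \cite{DRE}, we take the commutator of such a family with a Dehn twist to get compactly supported symplectomorphisms of $T^*S^m$. Parameters of the family are then traded for dimensions of the manifold, as in the symplectic Gromoll map of Casals, Keating and Smith \cite{CKS}.

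To these we add three steps. First, Adams' periodicity maps are used to place the family inside a character variety in a way that $K$-theory can detect. This gives a symplectic fibration over the Moore space $S^1\cup_pe^2$. Second, the fibration is shown to be non-trivial because it violates an identity satisfied by the tangent bundle of every $SU(2)$ character variety. Thus either its monodromy is non-trivial, or it comes from a non-trivial Hamiltonian loop. Third, $M_{g-1,k+2}$ is a symplectic quotient of $M_{g,k}$. In the second case we twist $M_{g,k}$ along a hypersurface by the loop, as one does for a fibered Dehn twist, and the result violates the same identity. Floer theory is used only through the injectivity theorems above and the splitting theorem for Hamiltonian fibrations of \cite{LMP,McDuff}.

Section \ref{sec:background} collects background material. The families of symplectomorphisms are built in Section \ref{sec:families}, and the theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:further} lists some questions that remain.

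\section{Background on character varieties and diffeomorphisms of discs}\label{sec:background}

Throughout, $M$ denotes $M_{g,k}$ or $M_g$ with $g\geq2$, and in the latter case we set $k=0$. Its dimension is $2n=6g-6+2k$. Write $R\to M$ for the principal $SO(3)$-bundle of representations.

The manifold $M$ is simply connected and $H^*(M;\Z)$ is torsion-free \cite{AB,Nitsure}. Hence the complex $K$-theory $K^*(M)$ is torsion-free, and every class in $H^*(M;\Z)$ is the leading term of a class in $K^*(M)$. We use this as follows. Let $j:U\subset M$ be an open set which is diffeomorphic to a vector bundle, with fiber $\Delta$, over a closed connected oriented $q$-manifold $Q$. Let $w\in K^*_c(U)$, and let $j_!w\in K^*(M)$ be its extension by zero. If $u\in K^*(M)$ has leading term $x\in H^q(M;\Z)$, then $u|_Q$ is $\langle x,[Q]\rangle$ times a class supported near a point. Therefore
\begin{equation}\label{eq:pairing}
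\int_M j_!w\cdot u=\pm\langle x,[Q]\rangle\cdot w|_\Delta ,
\end{equation}
where $w|_\Delta\in K_c^*(\Delta)=\Z$ and the integral is defined by the almost complex structure.

Let $\bA=R\times_{SO(3)}\mathfrak{su}(2)$ and $A=[\bA\otimes\C]\in K^0(M)$. The tangent bundle of $SU(2)$ is equivariantly trivial with fiber $\mathfrak{su}(2)$. So is that of the sphere of traceless elements, after adding a trivial line. Subtracting one copy of $\bA$ for the relation and one for the quotient gives the first of the identities
\begin{equation}\label{eq:tangent}
[TM\otimes\C]+k=cA,\quad\text{where } c=2g-2+k,\qquad\qquad \psi^2A=A^2-2A .
\end{equation}
Here $\psi^2$ is the Adams operation. The second identity holds for the complexification of any $SO(3)$-bundle, because such a bundle is isomorphic to its second exterior square.

The holonomy along a loop $\gamma$ is a section of the oriented $3$-sphere bundle $R\times_{SO(3)}SU(2)$. Pulling back the class dual to the identity section gives $\mu(\gamma)\in H^3(M;\Z)$. These classes define an equivariant injection of $H_1(\Sigma_g;\Q)$ into $H^3(M;\Q)$.

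\begin{lemma}\label{lem:torsion}
Let $p$ be an odd prime. An element of order $p$ in $\pi_0\Symp(M)$ which is homotopic to the identity is not in the image of $\widehat\rho$ or $\rho_{g,k}$.
\end{lemma}

\begin{proof}
Suppose it is the image of $\phi$. By the injectivity theorems \cite[Thm.\ 1.1]{DS1} and \cite[Thm.\ 1.1]{DS2}, $\phi$ has order $p$. So does its image in the mapping class group, as the kernel is a $2$-group. This image is represented by a diffeomorphism of $\Sigma_g$ of order $p$. Such a diffeomorphism acts non-trivially on $H_1(\Sigma_g;\Q)$ \cite[Thms.\ 6.8, 7.1]{FM}, and hence on $H^3(M;\Q)$. This is a contradiction.
\end{proof}

We need two families of isotropic submanifolds. For $1\leq a<g$, let
\begin{equation}\label{eq:Q1}
Q_a\cong(S^3)^a\subset M_g
\end{equation}
consist of the tuples with $A_1,\dots,A_a$ arbitrary, $B_1=\dots=B_a=1$, and the remaining entries equal to a fixed representative of a point of $M_{g-a}$. Similarly, let
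\begin{equation}\label{eq:Q2}
Q'_a\cong(S^3)^a\times S^2\subset M_{g,k+2}
\end{equation}
consist of the tuples with $A_1,\dots,A_a$ and $C_1$ arbitrary, $B_1=\dots=B_a=1$, $C_2=C_1^{-1}$, and the remaining entries equal to a fixed point of $R_{g-a,k}$. Each of these is a leaf of a coisotropic submanifold which fibers over the smaller character variety; see for example \cite{WW}. So each is isotropic with trivial symplectic normal bundle. The bundle $\bA$ is trivial over each of them, since each is given with a lift to $R$.

Next let $M=M_{g,k}$, and let $V\subset M$ be the hypersurface $\tr\, A_g=0$. The function $\arccos(\frac12\tr\, A_g)$ generates a circle action near $V$, given on $V$ by $B_g\mapsto B_g\exp(tA_g)$. Replacing the pair $A_g,B_g$ by the traceless pair $A_g,\,B_gA_g^{-1}B_g^{-1}$ defines a principal circle bundle
\begin{equation}\label{eq:reduction}
\pi:V\to M_{g-1,k+2}
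\end{equation}
which exhibits $M_{g-1,k+2}$ as the symplectic quotient \cite{Goldman,JW}. The bundle $\bA$ on $V$ is pulled back from the quotient, and the integer $c$ is the same for both character varieties.

We turn to diffeomorphisms of discs. From now on $p$ is a prime with $p\equiv7\pmod8$; only $7$ and $23$ will be used. Since $2$ is a square modulo $p$, we have
\begin{equation}\label{eq:euler}
2^{(p-1)/2}\equiv1\pmod p.
\end{equation}
Let $Y^j=S^{j-1}\cup_pe^j$ be the Moore space. The group $\widetilde K^*(Y^j)$ is $\Z/p$, generated by a class pulled back along the collapse map $Y^j\to S^j$. For $j\geq3$ there is an \emph{Adams map} $Y^{j+2p-2}\to Y^j$ inducing an isomorphism on $K$-theory \cite{Adams,CN}. For $j,j'\geq3$ there is a map $Y^{j+j'}\to Y^j\wedge Y^{j'}$ of degree one on the top cell \cite{Neisendorfer}.

\begin{lemma}\label{lem:seed}
Let $m=p-1$ and $i\geq1$. There is a based map
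\[
\varphi:Y^{i(2p-2)+1}\to\Diff_\partial(D^m)
\]
whose complexified derivative $Y^{i(2p-2)+1}\wedge S^m\to GL(m,\C)$ is non-zero in $K$-theory.
\end{lemma}

\begin{proof}
We first recall Milnor's example \cite[\S9]{Milnor}. Localize at $p$. The stable stems vanish in positive degrees less than $2p-3$, and $p+1<2p-3$. Thus the group of homotopy spheres $\Theta_{p+1}$ is zero, and $\pi_{p+1}(BPL)\cong\pi_{p+1}(G/PL)\cong\Z_{(p)}$. The cokernel of $\pi_{p+1}(BO)\to\pi_{p+1}(BPL)$ is $\Theta_p$. This is non-zero, since the order of $bP_{p+1}$ is divisible by $2^{(p-1)/2}-1$ \cite{KM}, and hence by $p$. So the generator of $\pi_{p+1}(BO)$ becomes divisible by $p$ in $BPL$. Its composite with $Y^{p+1}\to S^{p+1}$ therefore lifts to a map $\xi:Y^{p+1}\to PL/O$. As $8$ divides $p+1$, the complexification of this bundle generates $\widetilde K^0(Y^{p+1})$.

Morlet's theorem \cite{BL} gives an equivalence $\Diff_\partial(D^m)\simeq\Omega^{m+1}(PL(m)/O(m))$, under which the derivative corresponds to $PL(m)/O(m)\to BO(m)$; see also \cite{CSS}. By Cerf's theorem \cite{Cerf}, the map $\pi_p(PL(m)/O(m))\to\pi_p(PL/O)$ is an isomorphism. Hence the restriction of $\xi$ to the bottom cell lifts to $PL(m)/O(m)$, and the lift extends over $Y^{p+1}$. The extension is a lift of $\xi$, because $\Theta_{p+1}\otimes\Z/p=0$. Precompose it with $i$ Adams maps and take the $p$-fold adjoint to get $\varphi$.
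\end{proof}

\section{Families of symplectomorphisms}\label{sec:families}

Call a symplectic manifold \emph{standard} if it has the form $W=T^*Q\times\C^b$, where $Q$ is a point or a product of spheres. Its tangent bundle is trivial as a complex vector bundle, and we fix a trivialization. Write $W^+$ for the one-point compactification and $\Delta_W$ for a fiber of $W\to Q$. Let $\kappa_W\in K^*(W)$ be the pullback of a generator of $\widetilde K^*(S^{\dim Q})$ under a degree one map from $Q$. As in \eqref{eq:pairing}, multiplying a compactly supported class by $\kappa_W$ and integrating over $W$ gives its restriction to $\Delta_W$, up to sign.

A \emph{$W$-family} over a connected pointed finite complex $Z$ is a bundle $E\to Z$ with structure group $\Symp_c(W)$, whose fiber over the base point is identified with $W$. Outside a compact set, $E$ is a product. We call $E$ \emph{homotopically trivial} if it comes with a map $h:E\to W$ which is the identity on the base fiber and the projection outside a compact set. Then $E\to Z\times W$ is a fiber homotopy equivalence relative to these two subsets. The vertical tangent bundle is trivialized over both subsets, so it defines a class
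\[
\delta(E)\in\widetilde K^0(Z\wedge W^+).
\]
We write $\delta_0(E)\in\widetilde K^0(Z\wedge\Delta_W^+)$ for its restriction.

If $Z=\Sigma Y$, then $E$ has a clutching function $\Phi:Y\to\Symp_c(W)$. Homotopical triviality means that $\Phi$ is null-homotopic through compactly supported continuous maps of $W$. In this case $\delta(\Phi):=\delta(E)$ is, up to sign, the stable class of the Jacobian
\[
J\Phi:Y\wedge W^+\to Sp(2n,\R)\simeq U(n),\qquad 2n=\dim W.
\]

The first lemma is a version for bundles of the suspension in \cite{CKS}.

\begin{lemma}\label{lem:suspension}
Let $X$ and $B$ be standard, and let $W=X\times B$ have dimension at least $6$. A homotopically trivial $X$-family over $Z\wedge B^+$ determines a homotopically trivial $W$-family over $Z$ with the same class $\delta\in\widetilde K^0(Z\wedge B^+\wedge X^+)$.
\end{lemma}

\begin{proof}
Pull the family back to a bundle $E\to Z\times B$. We may assume that it is smooth in the $B$ direction and trivial outside a compact subset of $B$. Regard $E$ as a bundle over $Z$ with fiber $W$. Its structure group consists of compactly supported maps $B\to\Symp_c(X)$, and it is homotopically trivial.

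Take finitely many local trivializations over $Z$, with the base point in the domain of just one. Combine the pullbacks of $\omega_X$ using a partition of unity on $Z$. This gives a closed $2$-form $\eta_z$ on each $E_z$, which restricts to $\omega_X$ on the fibers of $E_z\to B$ and is standard outside a compact set. Put $\omega_z=\epsilon\eta_z+\omega_B$. The $\eta_z$-orthogonal complement of the $X$ directions projects isomorphically to $TB$, and on it $\omega_z=\omega_B+O(\epsilon)$. So for small $\epsilon$ the forms $\omega_z$ are symplectic, and $(TE_z,\omega_z)$ is the sum of the tangent bundle along $X$ and the trivial bundle $TB$. This identification is the standard one on the base fiber and outside a compact set.

Since $H^2_c(W;\R)=0$, Moser's argument reduces the structure group to the compactly supported symplectomorphisms of $(W,\epsilon\omega_X+\omega_B)$. The Liouville flow of $X$ identifies this manifold with $W$.
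\end{proof}

We next examine the families of Dimitroglou Rizell and Evans \cite{DRE}. Give $S^m$ the unit round metric $g_0$, and let $\pr:T^*S^m\to S^m$ be the projection. Choose a smooth function $r:[0,\infty)\to[0,\pi]$ which is $\pi$ near $0$, vanishes for large arguments, and has negative derivative where $0<r<\pi$. The Dehn twist $\tau$ moves a covector $\xi$ by the unit speed geodesic flow for time $r(|\xi|)$. Fix $z\in S^m$ and a closed disc $D\subset S^m\setminus\{\pm z\}$. Given a based map $\varphi:Y\to\Diff_\partial(D)$, let $a_y$ be the cotangent lift of $\varphi_y$ to $T^*S^m$, and put
\[
\Phi_y=\tau\,a_y\,\tau^{-1}a_y^{-1}\in\Symp_c(T^*S^m).
\]

\begin{lemma}\label{lem:twist}
The family $\Phi$ is homotopically trivial, and $\delta_0(\Phi)$ is the class of the complexified derivative of $\varphi$, up to sign.
\end{lemma}

\begin{proof}
The map $a_y\tau a_y^{-1}$ is the Dehn twist $\tau_g$ of the metric $g=(\varphi_y)_*g_0$. For the first claim it suffices to homotope $\tau_g$ to $\tau$, continuously in $y$ and with compact support. As $\pr$ is a vector bundle, it is enough to do this for $\pr\circ\tau_g$ and $\pr\circ\tau$. We have
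\[
\pr\circ\tau_g(x,\xi)=\exp^g_x\big(r(|\xi|_g)\,\nu_g(\xi)\big),
\]
where $\nu_g(\xi)$ is the $g$-unit vector in the direction dual to $\xi$. Deform $r(|\xi|_g)$ linearly to $\pi\max(0,1-|\xi|_{g_0})$, and call the resulting map $f_g$. It equals $x$ exactly when $|\xi|_{g_0}\geq1$.

Let $s_x:S^m\setminus\{x\}\to T_xS^m$ be the stereographic projection
\[
s_x(\exp_x^{g_0}v)=\cot(|v|/2)\,v/|v|.
\]
For $|\xi|_{g_0}<1$ set $v_g=s_x(f_g(x,\xi))$. Since $\xi(\nu_g(\xi))>0$, we have $\xi(v_g)\to+\infty$ uniformly as $|\xi|_{g_0}\to1$. The same is then true of $(1-t)v_g+tv_{g_0}$. Applying $s_x^{-1}$, and extending by $x$ for $|\xi|_{g_0}\geq1$, gives a homotopy from $f_g$ to $f_{g_0}$. This proves the first claim.

For the second claim take the fiber $T_z^*S^m$, near which $a_y$ is the identity. The Lagrangian disc $\tau^{-1}(T^*_zS^m)$ meets $T^*D$ in a graph over $D$. At a point of the fiber with $\tau^{-1}(\xi)=v$, the chain rule gives
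\[
J\Phi_y(\xi)=J\tau(a_yv)\,Ja_y(v)\,J\tau(v)^{-1}.
\]
This is the identity unless $v\in T^*D$. The set $T^*D$ is contractible and is preserved by $a_y$. So we may deform $J\tau$ on $T^*D$ to a constant, and deform the trivialization of the tangent bundle to the coordinate one. What remains is $Ja_y$ along a graph over $D$. This is block triangular, with diagonal blocks $d\varphi_y$ and its inverse transpose. It is therefore homotopic to the complexification of $d\varphi_y$.
\end{proof}

\begin{prop}\label{prop:family}
Let $Q=S^3\times Q'$ be a product of spheres of total dimension $q$, and let $W=T^*Q\times\C^{n-q}$. Suppose that
\begin{equation}\label{eq:numerics}
n-q>p,\qquad 2n-q\geq5p-5,\qquad 2n-q\equiv p-1\pmod{2p-2}.
\end{equation}
Then there is a homotopically trivial $W$-family $E$ over $Y^2=S^1\cup_pe^2$ with $\delta_0(E)\neq0$.
\end{prop}

\begin{proof}
Write $2n-q=i(2p-2)+3p-3$ with $i\geq1$, and let $m=p-1$. Put
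\[
W_0=T^*S^m\times\C^4,\qquad Y_1=Y^{i(2p-2)-7}.
\]
Apply Lemmas \ref{lem:seed} and \ref{lem:twist}, and then Lemma \ref{lem:suspension} with $B=\C^4$. This gives a homotopically trivial family $\Phi:Y_1\to\Symp_c(W_0)$ for which $\delta_0(\Phi)$ generates $\widetilde K^*(Y_1)$.

We move this family around inside $X=T^*S^3\times\C^p$. Put $Y_2=Y^{p+2}$, and let
\[
f:Y_2\wedge S^m=Y^{2p+1}\to Y^3\to S^3
\]
be an Adams map followed by the collapse. We may assume that each $f_y:S^m\to S^3$ is smooth. Fix an open embedding $\iota:\R^3\to S^3$, and use the group structure of $S^3$ to define open embeddings
\[
S^m\times\R\times\R^3\to S^3\times\R^p,\qquad (x,t,v)\mapsto\big(f_y(x)\,\iota(v),\,e^tx\big).
\]
Their cotangent lifts are symplectic embeddings $e_y:W_0\to X$, for $y\in Y_2$. By the choice of $f$, the resulting map $e:Y_2\times W_0\to X$ satisfies
\begin{equation}\label{eq:pullback}
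e^*\kappa_X=\lambda\times\kappa_{W_0},
\end{equation}
where $\lambda$ generates $\widetilde K^*(Y_2)$. Write $*$ for the base point of $Y_2$. Extending by the identity, define
\[
\Psi:Y_1\wedge Y_2\to\Symp_c(X),\qquad \Psi(y_1,y_2)=\big(e_{y_2}\Phi_{y_1}e_{y_2}^{-1}\big)\circ\big(e_*\Phi_{y_1}e_*^{-1}\big)^{-1}.
\]
This family is homotopically trivial, since $\Phi$ is.

We compute $\delta_0(\Psi)$. The Jacobian of $e_{y_2}\Phi_{y_1}e_{y_2}^{-1}$ at $e_{y_2}(v)$ is
\[
Je_{y_2}(\Phi_{y_1}v)\;J\Phi_{y_1}(v)\;Je_{y_2}(v)^{-1}.
\]
The null-homotopy of $\Phi$ deforms this to a conjugate of $J\Phi_{y_1}(v)$, and conjugation does not change a stable class. For the same reason $\delta$ is additive under composition of homotopically trivial families. So $\delta(\Psi)$ is the difference of the extensions by zero of $\delta(\Phi)$ along $e_{y_2}$ and along $e_*$. Multiplying by $\kappa_X$, integrating over $X$, and using \eqref{eq:pullback}, we get
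\[
\delta_0(\Psi)=\pm\int_{W_0}\delta(\Phi)\cdot(\lambda\times\kappa_{W_0})=\pm\,\delta_0(\Phi)\times\lambda .
\]
This is a multiple, prime to $p$, of the class pulled back from the top cell of $Y_1\wedge Y_2$. It therefore remains non-zero on pulling back along the degree one map
\[
Y^j\to Y_1\wedge Y_2,\qquad j=i(2p-2)+p-5.
\]
We now have a homotopically trivial $X$-family over $Y^{j+1}$ with $\delta_0\neq0$.

Finally, $W=X\times B$ with $B=T^*Q'\times\C^{n-q-p}$. Since $n-q>p$ and $Q'$ is stably parallelizable, $B\to Q'$ is a trivial vector bundle. Its rank is $d=2n-q-2p-3=j-1$. Pull the family back along the map
\[
Y^2\wedge B^+\to Y^2\wedge S^d=Y^{j+1}
\]
given by projection to the fiber, and apply Lemma \ref{lem:suspension}. The projection is a homeomorphism on $\Delta_B^+$, so $\delta_0$ is unchanged.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

We begin by turning \eqref{eq:tangent} into an invariant of smooth bundles $E\to Z$ with fiber $M$. Let $I$ be the kernel of the restriction $K^0(E)\to K^0(M)$ to the base fiber. Assume that $I^2=0$, which is automatic if $Z$ is a sphere, and that $A$ extends to a class $\widetilde A\in K^0(E)$. Let $T^vE$ be the vertical tangent bundle, put $T=[T^vE\otimes\C]+k$, and define
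\begin{equation}\label{eq:theta}
\theta(E)=\psi^2T+2T-2\widetilde AT+c\widetilde A^2 .
\end{equation}
By \eqref{eq:tangent}, $\theta(E)$ lies in $I$. Replacing $\widetilde A$ by $\widetilde A+z$ with $z\in I$ changes \eqref{eq:theta} by $2z(c\widetilde A-T)+cz^2=0$. So $\theta(E)$ does not depend on $\widetilde A$. It is natural under pullback and vanishes for a trivial bundle.

\begin{lemma}\label{lem:mapping}
If $E\to S^1$ is the mapping torus of an element of $\Gamma_{g,k}$ acting on $M_{g,k}$, then $\theta(E)$ is defined and is zero.
\end{lemma}

\begin{proof}
The fundamental group of the punctured surface is free of rank $c+1$. So $R_{g,k}$ is the subset of $SU(2)^{c+1}$ cut out, transversely, by the $k$ trace functions. An element of $\Gamma_{g,k}$ acts on $SU(2)^{c+1}$ by an automorphism of the free group followed by sign changes. It commutes with conjugation, so $\bA$ extends to an $SO(3)$-bundle over $E$. Call its complexified class $A_1$. The trace functions are permuted up to sign, so the normal bundle which they define is pulled back from $S^1$ and has trivial complexification.

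In the left-invariant trivialization, the complexified derivative of the action is an equivariant map
\[
SU(2)^{c+1}\to GL\big(\mathfrak{su}(2)\otimes\C^{c+1}\big).
\]
We claim that it is equivariantly homotopic to $\Ad(w)\oplus1\oplus\dots\oplus1$ for some word $w$. By the chain rule it suffices to check this for sign changes and Nielsen generators. For sign changes and permutations the derivative is a constant in the connected group $GL(c+1,\C)$. For $x_1\mapsto x_1^{-1}$ it is $-\Ad(x_1)$ on the first summand. For $x_1\mapsto x_1x_2$ it is triangular, with $\Ad(x_2^{-1})$ as its only non-trivial diagonal entry. This proves the claim.

After subtracting one copy of $A_1$ for the quotient by $SO(3)$, we get $T=(c-1)A_1+A_w$. Here $A_w$ is the complexification of a second $SO(3)$-bundle extending $\bA$, whose clutching function is modified by $\Ad(w)$. Take $\widetilde A=A_1$, and apply the second identity of \eqref{eq:tangent} to $A_1$ and to $A_w$. This gives $\theta(E)=(A_w-A_1)^2=0$.
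\end{proof}

Suppose $E'\to S^2$ is a bundle with structure group $\Symp(M)$. It is Hamiltonian, as $M$ is simply connected. By \cite{LMP,McDuff}, the restriction $H^*(E';\Q)\to H^*(M;\Q)$ is surjective. Since $K^*(M)$ is torsion-free, the connecting maps in the $K$-theory sequence of the pair $(E',M)$ vanish. So $\theta(E')$ is defined, and it may be viewed as an element of
\[
I=K^0(E',M)\cong K^0(M).
\]

\begin{prop}\label{prop:dichotomy}
Let $Q\subset M$ be an isotropic submanifold with trivial symplectic normal bundle, over which $\bA$ is trivial. Assume that $Q=S^3\times Q'$ is a product of spheres whose dimension $q$ satisfies \eqref{eq:numerics}. Let $j:U\subset M$ be a tubular neighborhood of $Q$, with fiber $\Delta$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is an element of order $p$ in $\pi_0\Symp(M)$ which is not in the image of $\widehat\rho$ or $\rho_{g,k}$.
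\item[(b)] There is a bundle $E'\to S^2$ with structure group $\Symp(M)$ whose pullback to $Y^2$ is fiber homotopy trivial, and which satisfies $\theta(E')\equiv j_!w\pmod p$ for some $w\in K^0_c(U)$ with $w|_\Delta$ prime to $p$.
\end{itemize}
\end{prop}

\begin{proof}
By the isotropic neighborhood theorem, we may take $U$ to be a neighborhood of $Q$ in $W=T^*Q\times\C^{n-q}$. Let $(E,h)$ be the family of Proposition \ref{prop:family}, and write $\delta=\delta(E)$. After conjugating by the Liouville flow, the transition functions of $E$ and the map $h$ are supported in $U$. Extending by the identity gives a bundle $\widehat E\to Y^2$ with structure group $\Symp(M)$, and a fiber homotopy trivialization $h:\widehat E\to M$.

For this bundle, $I=\widetilde K^0(Y^2\wedge M_+)=K^0(M)/p$. All its elements are pulled back from $S^2\wedge M_+$, so $I^2=0$. Take $\widetilde A=h^*A$. Then
\[
T=c\widetilde A+\zeta,\qquad \zeta=j_!(\delta+\overline\delta),
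\]
where the bar denotes complex conjugation. We have $\psi^2\widetilde A=\widetilde A^2-2\widetilde A$. We also have $\widetilde A\zeta=3\zeta$, because $\bA$ is trivial on $U$. Substituting in \eqref{eq:theta},
\[
\theta(\widehat E)=\psi^2\zeta-4\zeta=j_!\big((\psi^2-4)(\delta+\overline\delta)\big).
\]
The class $\delta_0(E)$ lies in $\widetilde K^0(Y^{2l})$, where $2l=2n-q+2$. By \eqref{eq:numerics} we have $l\equiv(p+1)/2\pmod{p-1}$, so $l$ is even. Thus conjugation acts trivially on this group, and by \eqref{eq:euler} the operation $\psi^2$ acts by $2^l\equiv2$. Hence $(\psi^2-4)(\delta+\overline\delta)$ restricts on $\Delta$ to $-4\delta_0(E)\neq0$. Let $w\in K^0_c(U)$ be a lift of this class from $\widetilde K^0(Y^2\wedge U^+)=K^0_c(U)/p$. Then $w|_\Delta$ is prime to $p$.

Let $\sigma\in\pi_0\Symp(M)$ be the monodromy of $\widehat E$ around $S^1\subset Y^2$. It satisfies $\sigma^p=1$, and it is homotopic to the identity. If $\sigma\neq1$, then (a) holds by Lemma \ref{lem:torsion}. If $\sigma=1$, then $\widehat E$ is pulled back from a bundle $E'$ along the collapse map $Y^2\to S^2$. On the groups $I$, this pullback is the reduction $K^0(M)\to K^0(M)/p$. So (b) holds by the naturality of $\theta$.
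\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Take $p=7$, and let $Q=Q_a$ be as in \eqref{eq:Q1}, with $a=2$ for $g$ odd and $a=4$ for $g$ even. Then $2n-q=6g-6-3a$ is at least $30$ and is $6$ modulo $12$. Also $n-q=3g-3-3a\geq9$. So Proposition \ref{prop:dichotomy} applies, and its case (a) is case (a) of the theorem.

Suppose case (b) holds. The class $\mu(A_1)\cdots\mu(A_a)$ evaluates to $\pm1$ on $Q$. By \eqref{eq:pairing}, $j_!w$ is not divisible by $7$, so $\theta(E')\neq0$. Pulling $E'$ back along a self-map of $S^2$ of degree $d$ multiplies $\theta(E')$ by $d$. As $K^0(M)$ is torsion-free, the clutching loop of $E'$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $M=M_{g,k}$ and $F=M_{g-1,k+2}$. We apply Proposition \ref{prop:dichotomy} to the submanifold $Q=Q'_a\subset F$ of \eqref{eq:Q2}. With $2n=\dim F$ and $q=3a+2$ we have
\[
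2n-q=6g+2k-10-3a,\qquad n-q=3g+k-6-3a .
\]
If $g\geq6$ and $k\equiv5\pmod6$, take $p=7$, with $a=2$ for $g$ even and $a=4$ for $g$ odd. If $g\geq54$, take $p=23$ and choose $1\leq a\leq44$ with $2n-q\equiv22\pmod{44}$. In both cases $a<g-1$ and \eqref{eq:numerics} holds.

In case (a) of the proposition, $\rho_{g-1,k+2}$ is not surjective. So assume that case (b) holds, and let $E'\to S^2$, $j:U\subset F$ and $w$ be as in that case. We construct a symplectomorphism of $M$ which is not smoothly isotopic to any element of $\Gamma_{g,k}$.

\medskip\noindent\emph{Step 1: lifting the loop.} Since $H^1(F;\Z)=0$, the circle bundle $\pi:V\to F$ of \eqref{eq:reduction} extends to a circle bundle $\pi:\widehat V\to E'$. The pullback of $E'$ to $Y^2$ is fiber homotopy equivalent to $Y^2\times F$. There the pullback of $\widehat V$ differs from $Y^2\times V$ by a class in $H^2(Y^2;\Z)$, and every such class comes from $S^2$. After twisting $\widehat V$ by a circle bundle on $S^2$, we may therefore assume that the $V$-bundle $\widehat V\to S^2$ becomes fiber homotopy trivial over $Y^2$. It follows that the image of the connecting map
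\begin{equation}\label{eq:wang}
\partial:K^{-1}(V)\to K^0(\widehat V,V)\cong K^{-2}(V)
\end{equation}
consists of multiples of $p$. The clutching function of $\widehat V$ is a loop $\widetilde\ell$ of $S^1$-equivariant diffeomorphisms of $V$, which covers a loop $\ell$ in $\Symp(F)$.

\medskip\noindent\emph{Step 2: twisting along $V$.} A neighborhood of $V$ in $M$ is $V\times[-\epsilon,\epsilon]$ with the form $\omega=\pi^*\omega_F+d(s\alpha)$. Here $\alpha$ is a connection form, and the coordinate $s$ is the moment map. Parametrize the loops by $s\in[-\epsilon,\epsilon]$, so that they are the identity near the endpoints. Define a diffeomorphism $\Psi$ of $M$ by
\[
\Psi(v,s)=(\widetilde\ell_s(v),s)
\]
on this neighborhood, and by the identity elsewhere.

On the neighborhood, the forms $(1-t)\omega+t\Psi^*\omega$ are closed and $S^1$-invariant, and they have moment map $s$. Such a form is non-degenerate if its reduced forms are. The reduced form at level $s$ is
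\[
\omega_F+s\big((1-t)\,d\alpha+t\,\ell_s^*d\alpha\big),
\]
which is non-degenerate once $\epsilon$ is small. So we have a path of symplectic forms on $M$ from $\omega$ to $\Psi^*\omega$. In particular $\Psi$ preserves $c_1(M)$, and by monotonicity it preserves $[\omega]$. By Moser's argument, $\Psi$ is smoothly isotopic to a symplectomorphism. In view of Lemma \ref{lem:mapping}, it remains to show that the mapping torus $E_\Psi\to S^1$ has $\theta(E_\Psi)\neq0$.

\medskip\noindent\emph{Step 3: the invariant of the twist.} Let $N=M\cup_V\widehat V$. The mapping torus of $\Psi$ on $V\times[-\epsilon,\epsilon]$ is the pullback of $\widehat V$ under the map $[-\epsilon,\epsilon]\times S^1\to S^2$ which collapses the boundary and the segment over the base point. The rest of $E_\Psi$ is a product. We obtain a map of pairs
\[
\chi:(E_\Psi,M)\to(N,M),
\]
whose restriction to $M$ collapses the collar onto $V$ and is homotopic to the identity. The induced map from $K^0(N,M)\cong K^{-2}(V)$ to $K^0(E_\Psi,M)\cong K^{-1}(M)$ is, up to sign, the extension by zero $\iota_!$ from the open collar $V\times(-\epsilon,\epsilon)$.

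The bundle $T^vE_\Psi$ is the pullback of the bundle on $N$ which is $TM$ over $M$ and $\pi^*T^vE'\oplus\R^2$ over $\widehat V$. Choose an extension to $E'$ of the class $A\in K^0(F)$. Its pullback to $\widehat V$ agrees over $V$ with $A\in K^0(M)$, so these two classes are the restrictions of some $\widetilde A\in K^0(N)$. Form the expression \eqref{eq:theta} on $N$, and call it $\Theta$. Then
\[
\chi^*\Theta=\theta(E_\Psi),\qquad\Theta|_M=0,\qquad\Theta|_{\widehat V}=\pi^*\theta(E').
\]
The last equality uses that $F$ has two more punctures than $M$ and has the same value of $c$.

Lift $\Theta$ to $\vartheta\in K^0(N,M)=K^0(\widehat V,V)$. The classes $\vartheta$ and $\pi^*\theta(E')$ in this group have the same image in $K^0(\widehat V)$, so they differ by an element of the image of \eqref{eq:wang}. Therefore
\[
\vartheta\equiv\pi^*j_!w\pmod p .
\]
Suppose that $\theta(E_\Psi)=0$. Then $\iota_!\vartheta$ is in the image of the connecting map of the pair $(E_\Psi,M)$. By naturality with respect to $\chi$, this connecting map factors through \eqref{eq:wang}. We conclude that
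\begin{equation}\label{eq:divisible}
\iota_!\pi^*j_!w\equiv0\pmod p .
\end{equation}

The class in \eqref{eq:divisible} is supported in a tubular neighborhood of $\widetilde Q=\pi^{-1}(Q)\subset M$, and it restricts to $\pm w|_\Delta$ on a normal fiber. Over $Q$ we have $B_gA_g^{-1}B_g^{-1}=A_g^{-1}$. So on $\widetilde Q$ the element $A_g$ is an arbitrary traceless element and $B_g=\exp(tA_g)$. Thus $\widetilde Q=(S^3)^a\times S^2\times S^1$, and the map $B_g:S^2\times S^1\to SU(2)$ has degree $\pm2$. Hence $\mu(A_1)\cdots\mu(A_a)\mu(B_g)$ evaluates to $\pm2$ on $\widetilde Q$. By \eqref{eq:pairing}, the class in \eqref{eq:divisible} pairs with some element of $K^*(M)$ to give $\pm2\,w|_\Delta$. This is prime to $p$, contradicting \eqref{eq:divisible}. So $\theta(E_\Psi)\neq0$, and $\rho_{g,k}$ is not surjective.
\end{proof}

\section{Further questions}\label{sec:further}

Both theorems are alternatives, because the monodromy $\sigma$ in the proof of Proposition \ref{prop:dichotomy} has not been determined.

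\begin{problem}
Is $\sigma$ symplectically isotopic to the identity?
\end{problem}

\noindent A negative answer for $M_g$ would show that $\widehat\rho$ is not surjective. A positive answer would give a Hamiltonian fibration over $S^2$ whose vertical Pontryagin classes violate the relations satisfied on the fiber.

The proof of Theorem \ref{thm:main} uses that traceless character varieties are symplectic quotients of one another. The corresponding quotient of $M_g$ is not an odd character variety, and at the traceless level it is singular. This is why the method gives only Theorem \ref{thm:odd} for $M_g$. We nevertheless expect the following.

\begin{conjecture}
For all sufficiently large $g$, neither $\widehat\rho$ nor $\rho_{g,k}$ is surjective.
\end{conjecture}

The constructions here need many dimensions, and they leave the small cases untouched.

\begin{problem}
Is $\widehat\rho$ surjective for $g=2$?
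\end{problem}

\end{document}
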